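\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Hyp{{\mathbb H}}
\def\Hil{{\cal H}}
\def\W{{\cal W}}
\def\A{{\cal A}}
\def\M{{\cal M}}
\def\C{{\mathfrak C}}
\def\mc{{\mathfrak c}}
\def\h{{\mathfrak h}}
\def\E{{\bf E}}
\def\bF{{\bf F}}
\def\eps{\varepsilon}
\def\phi{\varphi}

\title{Spin, Statistics, and Three Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuckert and Lorenzen derived Lorentz covariance and the spin-statistics
relation in $1+3$ dimensions from modular P$_1$CT-symmetry, assumed for all
Rindler wedges through the origin and with continuous dependence on the wedge.
It is shown that three wedges suffice, and that three suitably placed wedges
even yield the Poincar\'e group. In every spacetime dimension $d\geq3$, modular
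P$_1$CT-symmetry for a set of wedges forces Lorentz or Poincar\'e covariance if
and only if the reflections at their edges generate a dense subgroup. The
representation is then built from modular conjugations, is strongly continuous,
and satisfies the spin-statistics relation. The least number of wedges is
$\max\{3,\lceil d/2\rceil\}$ for the Lorentz group and
$\max\{3,\lceil(d+1)/2\rceil\}$ for the Poincar\'e group.
\end{abstract}

\section{Introduction}

A quantum field with infinitely many components can transform under a
representation of the Lorentz group that gives it the wrong spin for its
statistics \cite{Str}. A general spin-statistics theorem must therefore select
a representation. The work of Bisognano and Wichmann \cite{BW} suggests that
the modular objects of the wedge algebras make this selection. Guido and Longo
\cite{GL} carried this out with the modular groups, and Kuckert \cite{Kuc95}
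did so with the modular conjugations. The hypothesis of the second approach is
{\it modular P$_1$CT-symmetry}: the modular conjugation of a wedge implements
the reflection at its edge.

For general fields in $1+3$ dimensions, Kuckert \cite{Kuc05} obtained a
representation of $SU(2)$ from this hypothesis. Kuckert and Lorenzen \cite{KL}
obtained one of $SL(2,{\mathbb C})$, and Lorenzen \cite{Lor} included the
translations. The theorem of Ref.~\cite{KL} is the starting point of this
article. It assumes normal commutation relations, cyclicity of the vacuum and
modular P$_1$CT-symmetry for every wedge whose edge contains the origin, and
strong continuity of the modular conjugation as a function of the wedge.

Related constructions for nets of von Neumann algebras are due to Davidson
\cite{Dav} and to Buchholz, Dreyer, Florig, and Summers \cite{BDFS}. Buchholz
and Summers \cite{BS} showed that continuity is automatic in locally generated
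nets satisfying duality for all wedges. All these results assume geometric
action for the conjugations of all wedges. The recent spin-statistics theorem
of Morinelli, Neeb, and \'Olafsson \cite{MNO} covers many Lie groups, but it
starts from a continuous covariant representation. K\"ahler and Wiesbrock
\cite{KW} obtained the Poincar\'e group from finitely many algebras, by imposing
conditions on their one-parameter modular groups.

Here we determine for which sets of wedges the symmetry has to be assumed. In
$1+3$ dimensions, the geometric action of {\it three} antiunitary involutions
is enough, and that of two never is. Nothing is assumed about the other wedges,
not even that they possess modular objects. Neither continuity nor a spectrum
condition is needed, and commutation relations are not assumed separately.

Three conjugations generate only a countable group, and the main task is to
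pass to its closure. We show that the set of wedges with modular
P$_1$CT-symmetry is always closed. The representation is then constructed by
reducing words in the conjugations. This works in all dimensions, whereas the
construction in Ref.~\cite{KL} uses that in $1+3$ dimensions every restricted
Lorentz transformation is a product of two reflections.

Section \ref{sect:prel} fixes the notation, and Section \ref{sect:state} states
the results, which are proved in Section \ref{sect:proofs}. Section
\ref{sect:spst} gives the spin-statistics theorem for field operators and local
algebras, and Section \ref{sect:other} collects some further consequences.

\subsection{Preliminaries}\label{sect:prel}

Let $d\geq3$, and endow $\R^d$ with the product
$xy=x_0y_0-x_1y_1-\dots-x_{d-1}y_{d-1}$ and the standard basis
$e_0,\dots,e_{d-1}$. The proper Lorentz and Poincar\'e groups are denoted by
$L_+$ and $P_+$; each has two components. We write $O_1\Subset O$ if $O_1$ is
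an open set whose closure is a compact subset of $O$.

A {\it wedge} is a Poincar\'e image $a$ of $\{x:\,x_1>|x_0|\}$. Let $j_a\in P_+$
be the reflection at its edge, $a':=j_aa$ the opposite wedge, and $\Pi_a$ the
two-dimensional timelike linear subspace orthogonal to the edge. Two cases will
be treated together:
\begin{itemize}
\item[(L)] $G=L_+$, and $\W$ is the set of wedges whose edges contain $0$;
\item[(P)] $G=P_+$, and $\W$ is the set of all wedges.
\end{itemize}
The identity component $G^\uparrow$ acts transitively on $\W$, which thereby is
a connected analytic manifold. A compact subset of $a$ is contained in all
wedges near $a$. For $\A\subset\W$, let $\Gamma(\A)$ be the group generated by
the $j_a$, $a\in\A$.

A second action of $G$ on $\W$ is defined by $g*a:=ga$ for $g\in G^\uparrow$
and $g*a:=ga'$ otherwise. It satisfies $j_a*a=a$ and $j_{g*a}=gj_ag^{-1}$.

Let $\tilde G$ be the two-sheeted spin covering of $G^\uparrow$. It acts on
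$\R^d$ through $G^\uparrow$. The rotation by $2\pi$ is denoted by
$-1\in\tilde G$, and $\tau_a$ is the lift to $\tilde G$ of the automorphism
$g\mapsto j_agj_a$.

A closed real subspace $H$ of a complex Hilbert space is {\it standard} if
$H+iH$ is dense and $H\cap iH=\{0\}$. The polar decomposition
$S=J\Delta^{1/2}$ of the operator $S:\,\xi+i\eta\mapsto\xi-i\eta$,
$\xi,\eta\in H$, then defines the {\it modular conjugation} $J$. It is an
antiunitary involution, and it maps $H$ onto
$H':=\{\eta:\,{\rm Im}\langle\eta,H\rangle=0\}$ \cite{RvD}. If $V$ is unitary
or antiunitary, the modular conjugation of $VH$ is $VJV^{-1}$.

\subsection{Symmetric wedges: definitions and statements}\label{sect:state}

A {\it net} assigns a closed real subspace $H(O)$ of a separable Hilbert space
$\Hil$ to each open set $O\subset\R^d$, subject to two conditions.
\begin{itemize}
\item[(A)] {\it Local generation.} $H(O)$ is the closure of
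$\bigcup_{O_1\Subset O}H(O_1)$. In particular, $H(O)$ increases with $O$.
\item[(B)] {\it Grading.} A unitary involution $k$, the statistics operator, is
given with $kH(O)=H(O)$ for all $O$.
\end{itemize}
Put $\kappa:=(1+ik)/(1+i)$, so that $\kappa^2=k$. If $H(a)$ is standard, let
$J_a$ be its modular conjugation, and put $\Theta_a:=\kappa^\dagger J_a$. Call
a wedge $a$ {\it symmetric} if $H(a)$ is standard and
\[\Theta_aH(O)=H(j_aO)\qquad\mbox{for all }O.\]
The set of symmetric wedges is denoted by $\Sigma$.

Nets arise from unital $*$-algebras that are invariant under conjugation by
$k$, together with a vector $\Omega=k\Omega$. One lets $H(O)$ be the closure of
the set of vectors $A\Omega$, where $A=A^*$ is in the algebra of $O$. There are
two main examples.

\smallskip\noindent{\it Von Neumann algebras.} Let each $\M(O)$ be generated by
the $\M(O_1)$, $O_1\Subset O$. Modular P$_1$CT-symmetry for $a$ means that
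$\Omega$ is cyclic and separating for $\M(a)$ and that
\begin{equation}\label{eq:alg}
\Theta_a\M(O)\Theta_a^{-1}=\M(j_aO)\qquad\mbox{for all }O.
\end{equation}

\noindent{\it Fields.} As in Ref.~\cite{KL}, let $F$ be a linear map from
$\C\otimes C_0^\infty(\R^d)$ to operators, where the component space $\C$ has
any dimension, and where $F(\mc\otimes\,\cdot\,)=0$ only for $\mc=0$. The field
operators and their adjoints act on the dense domain they generate from
$\Omega$. Those with test functions supported in $O$ generate the algebra
$\bF(O)$. Condition (A) holds because test functions have compact support.
Modular P$_1$CT-symmetry for $a$ means that $H(a)$ is standard and that
\begin{equation}\label{eq:field}
\Theta_aF(\mc\otimes\phi)\Theta_a^{-1}
=F(C_a\mc\otimes\overline{\phi\circ j_a})
\end{equation}
for some antilinear map $C_a$ of $\C$.\footnote{Ref.~\cite{KL} requires
$k\bF(O)k=\bF(O)$ for wedges only. Its other assumptions give
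$k=\Theta_{a'}\Theta_a$, so this invariance then holds for all $O$.}

\smallskip
In both examples $\Omega\in H(a)\cap H(a)'$, so $\Theta_a\Omega=\Omega$, and
modular P$_1$CT-symmetry for $a$ implies $a\in\Sigma$.

\begin{theorem}\label{thm:closed}
For every net, $\Sigma$ is closed in the manifold of all wedges, and
$a\mapsto J_a$ is strongly continuous on $\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\A\subset\W$ be a set of symmetric wedges such that $\Gamma(\A)$ is dense
in $G$.
\begin{itemize}
\item[(i)] Every wedge in $\W$ is symmetric.
\item[(ii)] There is a unique strongly continuous unitary representation $U$ of
$\tilde G$ with
\begin{equation}\label{eq:U}
U\bigl(g\,\tau_a(g)^{-1}\bigr)=J_{ga}J_a\qquad
\mbox{for all }g\in\tilde G,\ a\in\W.
\end{equation}
Each $U(g)$ is a product of an even number of the $\Theta_a$, $a\in\W$, and
$U(g)H(O)=H(gO)$ for all $O$.
\item[(iii)] $U(-1)=k$.
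\end{itemize}
\end{theorem}

The density condition cannot be weakened. By a {\it model for $\A$} we mean a
net of von Neumann algebras or a field with $k=1$ that has the following
properties: operators commute at spacelike separation, $\Omega$ is cyclic for
all wedges in $\W$, and modular P$_1$CT-symmetry holds for all $a\in\A$. Call a
net {\it covariant} if for each $g\in G^\uparrow$ there is some unitary $V$
with $VH(O)=H(gO)$ for all $O$. Call it {\it wedge covariant} if this is
required for $O\in\W$ only.

\begin{theorem}\label{thm:converse}
Let $\A\subset\W$ be nonempty, and suppose that $\Gamma(\A)$ is not dense in
$G$.
\begin{itemize}
\item[(i)] There is a model for $\A$ that is not covariant.
\item[(ii)] In case (L), there is one that is not even wedge covariant.
\item[(iii)] In case (L), the model in (i) can be chosen to be a Hermitian
scalar field.
\end{itemize}
\end{theorem}

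\begin{theorem}\label{thm:number}
Put $N:=\max\{3,\lceil d/2\rceil\}$ in case (L) and
$N:=\max\{3,\lceil(d+1)/2\rceil\}$ in case (P).
\begin{itemize}
\item[(i)] There is an $\eps>0$ with the following property. Consider the
wedges $a\in\W$ for which $\Pi_a$ contains a timelike vector of rapidity less
than $\eps$ relative to $e_0$. For almost every $N$-tuple $\A$ of such wedges,
$\Gamma(\A)$ is dense in $G$.
\item[(ii)] If $\A\neq\emptyset$ has fewer than $N$ elements, then $\Gamma(\A)$
is not dense, and some Hermitian scalar field is a model for $\A$ without being
covariant.
\end{itemize}
\end{theorem}

For $d=4$, one has $N=3$ in both cases.

\section{Symmetric wedges: proofs}\label{sect:proofs}

\subsection{Elementary properties}

\begin{lemma}\label{lem:rel}
If $a,b\in\Sigma$, then $a'$ and $j_a*b$ are in $\Sigma$, and
\[\Theta_a\Theta_b=J_aJ_b,\qquad J_{a'}=kJ_a=J_ak,\qquad J_{j_a*b}=J_aJ_bJ_a.\]
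\end{lemma}
\begin{proof}
We argue as in Ref.~\cite{KL}. By (B), $k$ commutes with $J_a$, so
$J_a\kappa=\kappa^\dagger J_a$. This gives the first relation and
$\Theta_a^2=1$. The space $H(j_ab)=\Theta_aH(b)$ is standard, with modular
conjugation $\Theta_aJ_b\Theta_a=kJ_aJ_bJ_a$. Hence
$\Theta_{j_ab}=k\Theta_a\Theta_b\Theta_a$, which maps $H(O)$ onto
$H(j_aj_bj_aO)$. So $j_ab\in\Sigma$. The case $b=a$ gives the statements on
$a'$, and those on $j_a*b=(j_ab)'$ follow.
\end{proof}

The next lemma adapts the continuity result of Buchholz and Summers \cite{BS}.
It matters here that duality is used for the wedges in $\Sigma$ only.

\begin{lemma}\label{lem:cont}
The map $a\mapsto J_a$ is strongly continuous on $\Sigma$.
\end{lemma}
\begin{proof}
Let $Q_a$ be the projection onto $H(a)$ that is orthogonal with respect to
${\rm Re}\langle\cdot,\cdot\rangle$. For $a\in\Sigma$, its kernel is
$iH(a)'=iJ_aH(a)=i\kappa H(a')$.

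Let $a_n\to a$ in $\Sigma$. If $\xi\in H(O)$ with $O\Subset a$, then
$Q_{a_n}\xi=\xi$ for large $n$. If $\eta\in i\kappa H(O)$ with $O\Subset a'$,
then $Q_{a_n}\eta=0$ for large $n$. By (A), the sums $\xi+\eta$ are dense in
$\Hil$, so $Q_{a_n}\to Q_a$ strongly.

One has $Q_a=(1+S_a)(1+\Delta_a)^{-1}$, and therefore, as in Ref.~\cite{RvD},
\[T_a:=Q_a-iQ_ai^{-1}=J_aR_a,\qquad
R_a:=2\Delta_a^{1/2}(1+\Delta_a)^{-1}=(T_a^2)^{1/2}.\]
These operators are contractions, so $T_{a_n}\to T_a$ and $R_{a_n}\to R_a$
strongly. Hence $(J_{a_n}-J_a)R_a=J_{a_n}(R_a-R_{a_n})+T_{a_n}-T_a$ tends to
zero strongly. The range of $R_a$ is dense, and the statement follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $V_n$ and $V$ be antiunitary, with $V_n\to V$ strongly, and let $g_n\to g$
in $P_+$. If $V_nH(O)=H(g_nO)$ for all $O$ and $n$, then $VH(O)=H(gO)$ for all
$O$. The same holds for the adjoint action on a net of von Neumann algebras.
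\end{lemma}
\begin{proof}
If $O_1\Subset O$, then $g_nO_1\subset gO$ for large $n$, so
$VH(O_1)\subset H(gO)$. By (A), $VH(O)\subset H(gO)$. Since $V_n^{-1}\to V^{-1}$
strongly, the opposite inclusion holds as well. For algebras, use that
$V_nAV_n^{-1}\to VAV^{-1}$ strongly for bounded $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

\begin{lemma}\label{lem:mid}
Let $Y$ be a closed set of wedges with $j_b*Y\subset Y$ for all $b\in Y$, and
let $c\in Y$. Then $b\mapsto j_b*c$ restricts to a homeomorphism between two
open neighborhoods of $c$ in $Y$.
\end{lemma}
\begin{proof}
The group $K:=\{g\in P_+:\,g*Y=Y\}$ is closed and contains all $j_b$, $b\in Y$.
Let ${\mathfrak k}$ be its Lie algebra. Let ${\mathfrak q}$ be the
$(-1)$-eigenspace of ${\rm Ad}\,j_c$ in the Lie algebra of $P_+$. The
$(+1)$-eigenspace is the Lie algebra of the stabilizer of $c$, so the wedges
near $c$ are parametrized by $X\mapsto e^Xc$ with small $X\in{\mathfrak q}$.
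Since $j_{e^Xc}=e^{2X}j_c$, the map in question reads $X\mapsto2X$ in this
chart.

If $X\in{\mathfrak k}$, then $e^Xc\in Y$. Conversely, if $e^Xc\in Y$, then
$e^{2X}=j_{e^Xc}j_c\in K$, and for small $X$ the closed subgroup theorem gives
$X\in{\mathfrak k}$. So in the chart, $Y$ is the linear subspace
${\mathfrak q}\cap{\mathfrak k}$.
\end{proof}

The following category argument is modelled on that of Pettis \cite{Pet} for
subgroups of topological groups.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Continuity is Lemma \ref{lem:cont}. Let $Y$ be the closure of $\Sigma$. It is
locally compact, and by Lemma \ref{lem:rel} it satisfies the hypothesis of
Lemma \ref{lem:mid}.

A strong limit of antiunitary involutions is an antiunitary involution. Since
$\Hil$ is separable, these operators form a completely metrizable space. Let
$Y_0$ be the set of all $c\in Y$ for which the strong limit
\[\hat J_c:=\lim_{\Sigma\ni a\to c}J_a\]
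exists. This is the set where the oscillation of $J$ vanishes, so it is a
$G_\delta$-set. By Lemma \ref{lem:cont}, it contains $\Sigma$, and $\hat J$
extends $J$.

We claim that
\begin{equation}\label{eq:ext}
b,c\in Y_0\quad\Longrightarrow\quad j_b*c\in Y_0\quad\mbox{and}\quad
\hat J_{j_b*c}=\hat J_b\hat J_c\hat J_b.
\end{equation}
Let $a_n\to j_b*c$ be any sequence from $\Sigma$, and choose $b_n\in\Sigma$
with $b_n\to b$. The wedges $c_n:=j_{b_n}*a_n$ are in $\Sigma$ and tend to $c$.
So $J_{a_n}=J_{b_n}J_{c_n}J_{b_n}$ tends to $\hat J_b\hat J_c\hat J_b$, as
claimed.

Now let $c\in Y$ be arbitrary. By Lemma \ref{lem:mid}, each of the conditions
$b\in Y_0$ and $j_b*c\in Y_0$ defines a dense $G_\delta$-set in a neighborhood
of $c$ in $Y$. By Baire's theorem, some $b$ satisfies both. Then
$c=j_b*(j_b*c)\in Y_0$ by (\ref{eq:ext}). Thus $Y_0=Y$. By Lemma
\ref{lem:limit}, $\hat\Theta_c:=\kappa^\dagger\hat J_c$ maps $H(O)$ onto
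$H(j_cO)$ for all $c\in Y$ and all $O$.

It remains to identify $\hat J_c$ as a modular conjugation. By Lemma
\ref{lem:mid}, there is a $b\in Y$ with $a:=j_b*c\in\Sigma$. Then $c=j_ba'$, so
$H(c)=\hat\Theta_bH(a')$ is standard. Its modular conjugation is
\[\hat\Theta_bJ_{a'}\hat\Theta_b^{-1}
=\kappa^\dagger k\,\hat J_bJ_a\hat J_b\,\kappa=\hat J_bJ_a\hat J_b=\hat J_c.\]
Hence $c\in\Sigma$.
\end{proof}

\subsection{The group generated by the conjugations}

Assume in this section that $\W\subset\Sigma$. Let $\E$ be the group generated
by the pairs $r_a:=(j_a,J_a)$, $a\in\W$, with the product of the topology of $G$
and the strong topology. Let $p:\,\E\to G$ be the first projection. By Lemma
\ref{lem:rel},
\begin{equation}\label{eq:conj}
v\,r_a\,v^{-1}=r_{p(v)*a}\qquad\mbox{for all }v\in\E.
\end{equation}
So $\ker p$ is central. It contains $z:=(1,k)=r_{a'}r_a$.

\begin{proposition}\label{prop:ker}
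$\ker p=\{1,z\}$.
\end{proposition}

Say that $j_a$ {\it inverts} a one-parameter group $(g_s)$ in $G$ if
$j_ag_sj_a=g_{-s}$. The first part of the following lemma is well known
\cite{Dav,BDFS,Neeb}, and the argument for the second is taken from Lemma 2.4
of Ref.~\cite{BS}.

\begin{lemma}\label{lem:one}\mbox{}
\begin{itemize}
\item[(i)] If $j_a$ inverts $(g_s)$, then $v(s):=r_{g_{s/2}a}r_a$ is a
continuous one-parameter group with $p(v(s))=g_s$, and
$r_{g_sa}r_{g_ta}=v(2s-2t)$.
\item[(ii)] Let $v$ and $w$ be continuous one-parameter groups in $\E$ whose
projections commute. If $p\circ w$ is periodic, then $v$ and $w$ commute.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of (i)]
Put $r(s):=r_{g_sa}$. Then $p(r(s))=g_{2s}j_a$, and (\ref{eq:conj}) gives
$r(s)r(t)r(s)=r(2s-t)$. Hence $r(s+h)r(s)=r(s)r(s-h)$, and so
$r(mh)r(nh)=(r(h)r(0))^{m-n}$ for all integers $m,n$. By continuity,
$r(s)r(t)$ depends on $s-t$ only. In particular,
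$v(2s)v(2t)=r(s+t)r(t)\,r(t)r(0)=v(2s+2t)$.

\smallskip\noindent{\it Proof of (ii).}
The commutator $\zeta(s,t)$ of $v(s)$ and $w(t)$ is central, so it is a
homomorphism in each variable. If $p(w(t))^n=1$, then $w(nt)$ is central, and
$\zeta(s,t)=\zeta(s/n,t)^n=\zeta(s/n,nt)=1$. Such $t$ are dense.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ker}]
{\it Step 1: rotations.} For a unit vector $e\in e_0^\perp$, let $\bar e$ be the
wedge $\{x:\,-xe>|xe_0|\}$. The reflection $j_{\bar e}$ reverses $e_0$ and $e$,
and it inverts the rotations in each plane in $e_0^\perp$ that contains $e$.
Let $\E_0$ be generated by all $r_{\bar e}$.

Consider a word in these generators that lies in $\ker p$, and let all its
vectors lie in a subspace $V\subset e_0^\perp$. If $\dim V\geq2$, fix a unit
vector $u\in V$. By Lemma \ref{lem:one}(i), a product $r_{\bar e}r_{\bar f}$
does not change when $e$ and $f$ are rotated by a common angle in a plane
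containing them. In this way one can achieve $f\perp u$ without leaving $V$.
Working from right to left, make all vectors but the first orthogonal to $u$.
The projection of the word fixes $u$, so the first vector is then orthogonal to
$u$ as well. This lowers $\dim V$. If $\dim V=1$, the word is a product of an
even number of factors $r_{\bar e}$ and $zr_{\bar e}$. Thus
$\E_0\cap\ker p=\{1,z\}$.

\smallskip\noindent{\it Step 2: boosts.} Let $\E_L$ be generated by the $r_a$
whose edges contain $0$. Let $\beta_e(s)$ be the boost with rapidity $s$ in the
plane of $e_0$ and $e$. It is inverted by $j_{\bar f}$ for $f\perp e$, so it has
the lift
\[v_e(s):=r_{\beta_e(s/2)\bar f}\,r_{\bar f}.\]
This lift does not depend on $f$. Indeed, replacing $f$ by $-f$ multiplies both
factors by $z$. Any other choice arises from $f$ by a rotation in a plane
orthogonal to $e$. By (\ref{eq:conj}), the new lift is the conjugate of
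$v_e(s)$ by a lift of this rotation, and Lemma \ref{lem:one}(ii) applies. Let
$B$ be the set of all $v_e(s)$. By (\ref{eq:conj}), it is normalized by $\E_0$.

Each wedge $c$ whose edge contains $0$ is of the form $\beta_e(s)\bar f$ with
$e\perp f$. To see this, let $f$ be the unit vector in
$c\cap\Pi_c\cap e_0^\perp$, and let $\beta_e(s)e_0$ be the future-directed unit
vector in $\Pi_c\cap f^\perp$. Therefore
\begin{equation}\label{eq:gen}
r_c=v_e(2s)\,r_{\bar f}\in B\E_0.
\end{equation}

Next we show that $BB\subset B\E_0$. Two boost directions lie, together with
$e_0$, in a three-dimensional subspace $M$. Call a wedge an $M$-wedge if its
edge contains $M^\perp$. Since the vectors $f$ can be chosen in $M$, the product
of the two lifts is a word in four $M$-wedges.

Let $b$ and $c$ be $M$-wedges, and choose $0\neq x\in\Pi_b\cap\Pi_c$. Let
$(g_s)$ be the one-parameter group that is trivial on $M^\perp$ and is generated
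on $M$ by the Lorentzian vector product with $x$. On $M$, the map $j_c$ has
determinant $1$ and sends $x$ to $-x$, so it inverts $(g_s)$. The $g_s$ are
rotations, boosts, or null rotations, according as $x$ is timelike, spacelike,
or lightlike. In each case they act transitively on the timelike planes in $M$
that contain $x$. So there are $s$ and $t$ with $b\in\{g_sc,g_sc'\}$ and
$e_0\in g_t\Pi_c$. Lemma \ref{lem:one}(i) gives
\[r_br_c=r_{g_tb}\,r_{g_tc},\qquad\mbox{where }r_{g_tc}\in\E_0.\]
Apply this three times, from right to left. The word in four $M$-wedges becomes
an element of $r_a\E_0$ for some $M$-wedge $a$, and (\ref{eq:gen}) yields
$BB\subset B\E_0$.

Thus $B\E_0$ is closed under products and contains the involutions that generate
$\E_L$, so $\E_L=B\E_0$. If $v_e(s)w\in\ker p$ with $w\in\E_0$, then
$\beta_e(s)e_0=\pm e_0$, and $s=0$. By Step 1, $\E_L\cap\ker p=\{1,z\}$. This
settles case (L).

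\smallskip\noindent{\it Step 3: translations.} In case (P), let
$\E_T:=p^{-1}(\R^d)$. In this step, $a$ and $b$ denote wedges whose edges
contain $0$. For $x\in\Pi_a$, put $t_a(x):=r_{a+x/2}r_a$. By Lemma
\ref{lem:one}(i), $s\mapsto t_a(sx)$ is a one-parameter group lifting the
translations by $sx$. Note that every $x$ lies in some $\Pi_a$.

The commutator of lifts of $x$ and $y$ is a central element $\zeta(x,y)$. It is
biadditive, and it is invariant under $p(\E_L)=L_+$. One has
$\zeta(se_\mu,te_\mu)=1$, because the line $\R e_\mu$ has a one-parameter lift.
For $\mu\neq\nu$, some diagonal matrix in $L_+$ fixes $e_\mu$ and reverses
$e_\nu$, since $d\geq3$. So $\zeta(se_\mu,te_\nu)=\zeta(se_\mu,-te_\nu)$, i.e.,
$\zeta(se_\mu,2te_\nu)=1$ for all $s,t$. Hence $\E_T$ is abelian.

If $p(n)=x/2$, then $t_a(x)=n\cdot r_an^{-1}r_a$ by (\ref{eq:conj}), so $t_a$ is
additive on $\Pi_a$. If $x\in\Pi_a\cap\Pi_b$ is timelike, then $b$ lies on the
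orbit of $a$ under a one-parameter group of rotations that fixes $x$ and is
inverted by $j_a$. By Lemma \ref{lem:one}(ii), $t_a(x)=t_b(x)=:t(x)$. Any two
timelike vectors lie in a common $\Pi_a$, so $t$ is additive on the forward
light cone. It therefore extends to a homomorphism $t:\,\R^d\to\E_T$, which
agrees with $t_a$ on each $\Pi_a$.

By (\ref{eq:conj}), $\E_L$ normalizes $t(\R^d)$, and $r_{a+x}=t(x)r_at(x)^{-1}$.
Thus $\E=t(\R^d)\E_L$. If $t(x)w\in\ker p$ with $w\in\E_L$, then $x=0$, and
Step 2 applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:rel}, $\Sigma$ contains $\Gamma(\A)*\A$, which is dense in
$\W$. So (i) follows from Theorem \ref{thm:closed}.

The coordinate rotations and boosts and, in case (P), the coordinate
translations give a basis $X_1,\dots,X_n$ of the Lie algebra of $G$. Each of
these one-parameter groups is inverted by some $j_a$, so it has a lift $v_i$.
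Near the unit element, define
\[\sigma(e^{s_1X_1}\cdots e^{s_nX_n}):=v_1(s_1)\cdots v_n(s_n).\]
The function $\sigma(g)\sigma(h)\sigma(gh)^{-1}$ is continuous and takes values
in $\{1,z\}$ by Proposition \ref{prop:ker}. So it equals $1$ for $g,h$ near the
unit element. Hence $\sigma$ extends to a continuous homomorphism from the
universal covering of $G^\uparrow$ into $\E$, and $p\circ\sigma$ is the covering
map.

The continuous maps $g\mapsto r_a\sigma(g)r_a$ and $g\mapsto\sigma(\tau_a(g))$
have the same projection and agree at the unit element, so they coincide. By
(\ref{eq:conj}),
\[r_{ga}r_a=\sigma(g)\,r_a\,\sigma(g)^{-1}r_a
=\sigma\bigl(g\,\tau_a(g)^{-1}\bigr).\]
Take $a=\bar e_1$, and let $g$ be the rotation by $\pi$ in the plane of $e_1$
and $e_2$. Then $ga=a'$ and $\tau_a(g)=g^{-1}$, so $\sigma$ maps the rotation by
$2\pi$ to $z$. Since $z^2=1$, it factors through $\tilde G$ also for $d=3$.

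Let $U$ be the second component of $\sigma$. Then (\ref{eq:U}) and (iii) hold.
Each $\sigma(g)$ is a word of even length, because its projection is
orthochronous. Since $J_aJ_b=\Theta_a\Theta_b$, the remaining properties in (ii)
follow. Finally, (\ref{eq:U}) determines $U$ on the one-parameter groups
generated by the $X_i$, which proves uniqueness.\qed

\subsection{Groups generated by reflections}

Let $\Hyp$ be the hyperbolic space of timelike lines through $0$. The group
$L_+$ acts on it properly and isometrically. Each $\Pi_a$ is a geodesic, and
$j_a$ is the half-turn about it. A group of isometries is {\it elementary} if it
fixes a point of $\Hyp\cup\partial\Hyp$ or preserves a geodesic. As $d\geq3$, a
subgroup of $L_+$ that is irreducible on $\R^d$ is not elementary. We use the
following known results.
\begin{itemize}
\item[(F1)] There is an $\eps>0$ such that a discrete group of isometries of
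$\Hyp$ is elementary if it is generated by elements that move one given point by
less than $2\eps$ (Margulis lemma; see Ref.~\cite{Rat}, Chap.~12).
\item[(F2)] The limit set of a nonelementary discrete group is perfect, and the
endpoint pairs of the axes of its loxodromic elements are dense in the pairs of
limit points \cite{Tuk}.
\item[(F3)] No proper Lie subalgebra of ${\mathfrak{so}}(1,d-1)$ is irreducible
on $\R^d$ \cite{DO}.
\item[(F4)] If a subgroup of $P_+$ is discrete, then the closure of the group of
its linear parts has a solvable identity component (Auslander's theorem; see
Ref.~\cite{Rag}, Theorem 8.24).
\end{itemize}
The next lemma is a form of the classical alternative of Chen and Greenberg
\cite{CG}.

\begin{lemma}\label{lem:dich}
In case (L), an irreducible group $\Gamma=\Gamma(\A)$ is discrete or dense.
\end{lemma}
\begin{proof}
Suppose that the Lie algebra $\h$ of $\overline\Gamma$ is nonzero, and let $V$
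be a minimal nonzero $\h$-invariant subspace. Its $\Gamma$-images are invariant
and span $\R^d$. If $V$ were a non-null line, $\h$ would annihilate all of them.
If $V$ were a null line, the eigenvalues of any $X\in\h$ on two distinct images
would add up to zero, and since there are at least three images, again $X=0$.
So $\dim V\geq2$. Moreover, $V$ is nondegenerate, as $V\cap V^\perp$ is
invariant and at most one-dimensional.

It follows that $\R^d$ is an orthogonal sum of minimal invariant subspaces, one
of them Lorentzian and the others spacelike. A Lorentzian minimal subspace
carries no definite invariant form, since the eigenspaces of the metric relative
to such a form would be invariant. So it projects to zero in each spacelike
summand. Hence it is unique, and therefore $\Gamma$-invariant and equal to
$\R^d$. By (F3), $\overline\Gamma$ contains $L_+^\uparrow$. It also contains a
reflection, so it is $L_+$.
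\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}\label{sect:models}

The models will be built from a generalized free Hermitian scalar field $F_0$,
with Weyl von Neumann algebras $\M_0(O)$ and real subspaces $H_0(O)$. Its vacuum
is cyclic for every nonempty open region, and it has modular P$_1$CT-symmetry
for every wedge \cite{BW,BGL}. Write $\Gamma:=\Gamma(\A)$.

\begin{proof}[Proof of (i)]
Let $X$ be the vertex set of a $d$-simplex for whose edges the numbers $(x-y)^2$
are distinct and less than $1$. No Poincar\'e transformation other than $1$
preserves $X$. Call an open set {\it large} if it contains some $\gamma X$,
$\gamma\in\Gamma$, or two points with $(x-y)^2>1$. Put $\M(O):=\M_0(O)$ for
large $O$, and $\M(O):={\mathbb C}1$ otherwise. Largeness is $\Gamma$-invariant
and is witnessed by finitely many points, and all wedges are large. So this is a
model for $\A$.

Choose $g\in G^\uparrow\setminus\overline\Gamma$. Suppose that every
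neighborhood of $gX$ contained some $\gamma X$. Since $X$ is an affine basis, a
sequence of such $\gamma$ would converge to an element of $\overline\Gamma$
mapping $X$ onto $gX$, that is, to $g$. Hence some neighborhood $O$ of $gX$ is
not large, while $g^{-1}O$ is. So the net is not covariant.
\end{proof}

\begin{proof}[Proof of (ii) and (iii) for reducible $\Gamma$]
A proper invariant subspace yields an invariant spacelike subspace or an
invariant null line $\R\ell$. In the latter case each $j_a$, $a\in\A$, maps
$\ell$ to $\pm\ell$. So $\Gamma$ preserves a quadratic form $q\geq0$ with
$q\neq0$, namely the squared length of the projection onto the spacelike
subspace, or $(\ell x)^2$. For small $\delta>0$, the form
$\hat g(x):=x^2-\delta q(x)$ is a $\Gamma$-invariant Lorentz metric. Let $F$ be
the free scalar field of mass $1$ for $\hat g$. Spacelike vectors are
$\hat g$-spacelike, so $F$ commutes at spacelike separation.

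Each $c\in\W$ lies in a $\hat g$-wedge $\hat c$ with the same edge, and it
contains a half-hyperplane that is a Cauchy surface for $\hat c$. By the
time-slice property of the Klein--Gordon field, $\bF(c)=\bF(\hat c)$. So $J_c$
implements the $\hat g$-orthogonal reflection $\hat\jmath_c$ at the edge of $c$.
For $a\in\A$, one has $\hat\jmath_a=j_a$, so $F$ is a model for $\A$.

Suppose that it is wedge covariant. Transporting the symmetry of one $a\in\A$
gives $J_bH(c)=H(j_bc)$, and hence $J_bJ_cJ_b=J_{j_bc}$, for all $b,c\in\W$. The
Lorentz group of $\hat g$ acts faithfully on $F$, so
$\hat\jmath_b\hat\jmath_c\hat\jmath_b=\hat\jmath_{j_bc}$. Comparing fixed
points, one finds that $j_b\hat\jmath_b$ preserves every edge, and therefore
every spacelike line. Thus it is a scalar, and the scalar is $1$ because the
edge of $b$ is fixed pointwise. So all $j_b$, $b\in\W$, preserve $\hat g$, and
$q$ is Lorentz invariant. This is impossible.
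\end{proof}

By Lemma \ref{lem:dich}, we may now assume that $\Gamma$ is discrete and
irreducible.

\begin{proof}[Proof of (iii) for discrete $\Gamma$]
The group $\Gamma$ acts properly discontinuously on $\{x^2=1\}$. So there is a
smooth real $\Gamma$-invariant function $\chi$ on $\R^d$ that equals $1$ for
$x^2<1/2$, vanishes near one future-directed unit vector, and equals $1$ near
another. The field $F(\phi):=F_0(\chi\phi)$ has the same algebras as $F_0$ for
all wedges in $\W$, so it is a model for $\A$. Its algebras are trivial near the
first of the two vectors and nontrivial near the second, so it is not covariant.
\end{proof}

\begin{proof}[Proof of (ii) for discrete $\Gamma$]
The set of $c\in\W$ with $j_c\in\Gamma$ has no accumulation point. By (F2), the
set of axes of loxodromic elements of $\Gamma$ has one. So there is a $b\in\W$
with $j_b\notin\Gamma$ such that $\Pi_b$ is the axis of a loxodromic
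$\lambda\in\Gamma$. The orbit $\Gamma b$ is disjoint from $\A$.

This orbit is locally finite. Namely, let the geodesic $\gamma\Pi_b$ meet a
given compact subset of $\Hyp$. Multiplying $\gamma$ from the right by a power
of $\lambda^2$ does not change $\gamma b$, and one can thus achieve that
$\gamma$ maps a point of a fixed compact segment of the axis into that set. Only
finitely many $\gamma\in\Gamma$ do so.

\smallskip
{\it Every dense subset of a wedge $c\in\W$ has a finite subset $X_c$ that lies
in no wedge of $\Gamma b\setminus\{c\}$.} Otherwise there would be a dense
sequence $(x_i)$ in $c$ and wedges $c_n\in\Gamma b\setminus\{c\}$ containing
$x_1,\dots,x_n$. Write $c_n=\{x:\,\ell_n^+x<0<\ell_n^-x\}$ with null vectors
$\ell_n^\pm$ of time component $1$. Any limit points satisfy
$\ell^+x\leq0\leq\ell^-x$ on $c$. So they are orthogonal to the edge of $c$, and
they are the two null vectors that define $c$. Thus $c_n\to c$, contradicting
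local finiteness.

\smallskip
Fix $y\in b$, and let $\Gamma_b$ be the stabilizer of $b$ in $\Gamma$. Choose
$X_b$ such that $(\gamma x-y)^2\neq0$ for all $x\in X_b$ and
$\gamma\in\Gamma_b$; this excludes only countably many light cones. The
stabilizer of $b$ in $L_+$ is the product of a compact group and the boosts of
$b$. So as $\gamma$ tends to infinity in it, $(\gamma x-y)^2\to+\infty$, locally
uniformly in $x,y\in b$. Hence there are a compact neighborhood $K_0\subset b$
of $X_b$ and an open ball $O_0\subset b$ around $y$ such that $(x_1-x_2)^2\neq0$
for all $x_1\in\Gamma_bK_0$ and $x_2\in O_0$.

Let $F_0$ have the K\"all\'en--Lehmann measure $(m^2)^{d/2}\,dm^2$. Its
two-point function is a multiple of $(-x^2+i0x_0)^{-d}$. Since the exponent is
an integer, the commutator vanishes off the light cone. By homogeneity, it
vanishes in no neighborhood of $0$.

Call a compact set $K$ {\it admissible} if for each $\gamma\in\Gamma$ with
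$\gamma K\subset b$, one has $(x_1-x_2)^2\neq0$ for all $x_1\in\gamma K$ and
$x_2\in O_0$. Let $\M(O)$ be generated by the algebras $\M_0({\rm int}\,K)$ with
admissible $K\subset O$. Admissibility is $\Gamma$-invariant. If
$c\notin\Gamma b$, each compact set between $X_c$ and $c$ is admissible, so
$\M(c)=\M_0(c)$. The set $K_0$ is admissible too, since $\gamma K_0\subset b$
forces $\gamma\in\Gamma_b$. So $\Omega$ is cyclic for the wedges in $\Gamma b$ as
well, and $\M$ is a model for $\A$.

By construction, $\M(b)$ commutes with $\M_0(O_0)$, so $H(b)\subset H_0(O_0)'$.
But $H_0(O_0)$ is contained in $H_0(b)$ and not in $H_0(O_0)'$. Therefore
\[H(b)\subsetneq H_0(b)=H_0(b')'\subset H(b')'.\]
The duality relation $H(c)=H(c')'$ thus fails for $c=b$ and holds for $c\in\A$.
This excludes wedge covariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm:number}}

For $\A=(a_1,\dots,a_m)$, let $P_i$ be the orthogonal projection onto
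$\Pi_i:=\Pi_{a_i}$. The linear part of $j_{a_i}$ is $1-2P_i$. Let $\Gamma_0$ be
the group generated by these linear parts.

\begin{proof}[Proof of (i)]
Let $m=N$, and consider the following conditions.
\begin{itemize}
\item[(a)] The planes $\Pi_i$ span $\R^d$.
\item[(b)] Each $P_iP_1$, and hence its adjoint $P_1P_i$, has rank two.
\item[(c)] $P_1P_2P_1$, $P_1P_3P_1$, and their two products span
${\rm End}(\Pi_1)$.
\end{itemize}
Each condition says that some analytic function on the connected manifold $\W^m$
is nonzero, and each can be satisfied. For (a), distribute a basis of timelike
vectors among the planes, using $2m\geq d$. For (b), take all wedges equal. For
(c), let $\Pi_1$, $\Pi_2$, $\Pi_3$ be spanned by $\{e_0,e_1\}$, $\{e_0,e_2\}$,
$\{u,e_2\}$, where $u=\beta_{e_1}(1)e_0$. The two operators are then the
projections onto $e_0$ and $u$, which are neither parallel nor orthogonal. So
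(a)--(c) hold simultaneously almost everywhere.

They imply that $\Gamma_0$ is irreducible. Let $V\neq\{0\}$ be invariant. By
(a), $P_iV\neq\{0\}$ for some $i$. Then $V\cap\Pi_1\neq\{0\}$ by (b), and
$\Pi_1\subset V$ by (c). Now (b) and (a) give $V=\R^d$.

Take $\eps$ from (F1). If all geodesics $\Pi_i$ have distance less than $\eps$
from $\R e_0$, the half-turns move this point by less than $2\eps$. So an
irreducible $\Gamma_0$ is not discrete, and by Lemma \ref{lem:dich} it is dense
in $L_+$. This settles case (L).

In case (P), one has $2m>d$, so the map $x\mapsto(P_ix)_i$ into
$\bigoplus_i\Pi_i$ is not onto. Hence for almost all $\A$ the edges have no
common point. Assume this, and let $\Gamma_0$ be dense. By (F4), the Lie algebra
$\h$ of $\overline{\Gamma(\A)}$ is nonzero. The space $\h\cap\R^d$ is
$\Gamma_0$-invariant, so it is $\{0\}$ or $\R^d$. In the first case, $\h$
projects isomorphically onto a nonzero ideal of the simple algebra
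${\mathfrak{so}}(1,d-1)$, hence onto all of it. By Whitehead's lemma, $\h$ then
fixes a point of $\R^d$, and this point is unique. It is therefore fixed by
$\Gamma(\A)$ and lies on all edges, a contradiction. So $\overline{\Gamma(\A)}$
contains the translations and $\Gamma_0$, and it equals $P_+$.

\smallskip\noindent{\it Proof of (ii).}
First, $\Gamma_0$ is reducible if $m\leq2$. This is clear for $m=1$. For $m=2$,
either $\Pi_1\cap\Pi_2$ is a nonzero invariant subspace, or the two geodesics
have a common perpendicular, whose plane is invariant. Also, $\Gamma_0$ is
reducible if the $\Pi_i$ do not span $\R^d$, since their span is invariant. For
reducible $\Gamma_0$, the free field for the metric $\hat g$ in Section
\ref{sect:models} is the required model. It serves in case (P) too, because it
is translation covariant.

The only remaining possibility is case (P) with $2m=d$ and
$\R^d=\bigoplus_i\Pi_i$. Then $x\mapsto(P_ix)_i$ is bijective, so the edges have
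a common point, which may be taken to be $0$. Let $\chi$ be a smooth real
function of $x^2$ that equals $1$ for $x^2<1$ and $0$ for $x^2>2$. Then
$F(\phi):=F_0(\chi\phi)$ is a model for $\A$ that is not translation covariant.
In all these cases, $\Gamma(\A)$ is not dense.
\end{proof}

\section{Spin \& Statistics}\label{sect:spst}

We return to the two examples of Section \ref{sect:state}. Let $\Gamma(\A)$ be
dense in $G$, and assume modular P$_1$CT-symmetry for the wedges in $\A$. Theorem
\ref{thm:main} provides $U$, with $U(g)\Omega=\Omega$ and $U(-1)=k$. Since
$\Theta_{j_a*b}=\Theta_a\Theta_b\Theta_a$, relation (\ref{eq:alg}) or
(\ref{eq:field}), respectively, holds on the dense set $\Gamma(\A)*\A$.

\begin{theorem}[Spin-statistics connection for local algebras]
A net of von Neumann algebras as above has modular P$_1$CT-symmetry for all
$a\in\W$, and
\[U(g)\M(O)U(g)^\dagger=\M(gO),\qquad U(-1)=k,\qquad
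\M(a)'=\kappa\M(a')\kappa^\dagger.\]
In particular, operators localized in opposite wedges of $\W$ satisfy normal
commutation relations, and the fermionic ones are those that change sign under
the rotation by $2\pi$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:closed} and Lemma \ref{lem:limit} extend (\ref{eq:alg}) to all
of $\W$. Covariance follows from Theorem \ref{thm:main}(ii), and it shows that
$\Omega$ is cyclic and separating for each $\M(a)$. Tomita's theorem now gives
$\M(a)'=J_a\M(a)J_a=\kappa\M(a')\kappa^\dagger$.
\end{proof}

For a field with any number of components, Lemma \ref{lem:limit} shows in the
same way that $U$ acts covariantly on the von Neumann algebras generated by the
closures of the field operators. Theorem \ref{thm:main}(iii) says that the parts
$F_\pm:=\frac12(F\pm kFk)$ satisfy $U(-1)F_\pm U(-1)^\dagger=\pm F_\pm$.

A transformation law for the components requires that $\C$ contain the relevant
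limits.\footnote{In case (L), let $\A$ be finite, let $\C$ be spanned by the
functions $e^{px}$ with $p$ in a nonzero $\Gamma(\A)$-orbit, and put
$F(\chi\otimes\phi):=F_0(\chi\phi)$. This field satisfies (\ref{eq:field}) on
$\A$ and has the algebras of $F_0$, but $\C$ is not Lorentz invariant.} Call $F$
{\it regular} if it has the following properties: $\C$ is finite-dimensional,
$F(\mc\otimes\,\cdot\,)\Omega=0$ only for $\mc=0$, and monomials in the field
operators and their adjoints, applied to $\Omega$, depend continuously on the
test functions. Finite-component Wightman fields are regular.

\begin{theorem}[Spin-statistics connection for fields]\label{thm:fields}
Suppose that $F$ is regular or that $\A=\W$. Then (\ref{eq:field}) holds for all
$a\in\W$, and there is a representation $D$ of $\tilde G$ in $\C$ with
\begin{align*}
U(g)F(\mc\otimes\phi)U(g)^\dagger&=F\bigl(D(g)\mc\otimes\phi\circ g^{-1}\bigr),\\
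F_\pm(\mc\otimes\phi)&=F\bigl(\tfrac12(1\pm D(-1))\mc\otimes\phi\bigr).
\end{align*}
\end{theorem}
\begin{proof}
Let $F$ be regular, let $a\in\W$, and choose $a_n\in\Gamma(\A)*\A$ with
$a_n\to a$. For all $\mc$ and $\psi$, the vectors
\[F(C_{a_n}\mc\otimes\psi)\Omega
=\Theta_{a_n}F(\mc\otimes\overline{\psi\circ j_{a_n}})\Omega\]
converge. Finitely many test functions $\psi_i$ suffice to make
$\mc\mapsto(F(\mc\otimes\psi_i)\Omega)_i$ injective, so the $C_{a_n}$ converge to
an antilinear map $C_a$. Relation (\ref{eq:field}) for $a_n$ expresses
$\Theta_{a_n}A\Omega$, for each monomial $A$, as another monomial applied to
$\Omega$. Passing to the limit gives (\ref{eq:field}) for $a$.

So (\ref{eq:field}) holds on $\W$ under either hypothesis. Since $U(g)$ is a
product of an even number of the $\Theta_a$, the first formula holds with the
corresponding product $D(g)$ of the $C_a$. This formula determines $D(g)$, so $D$
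is a representation. The second formula follows from $U(-1)=k$.
\end{proof}

Case (L) with $d=4$ and $\A=\W$ is the representation and spin-statistics theorem
of Ref.~\cite{KL}, without its continuity assumption.

\section{Other modular symmetries}\label{sect:other}

If one asks only for the spin about one axis, two wedges are enough. Let $\bar e$
and $\bar f$ be symmetric, where the angle $\theta$ between $e$ and $f$ is an
irrational multiple of $\pi$, and let $\rho(t)$ be the rotations in their plane.
By Lemma \ref{lem:rel}, $\rho(n\theta)\bar e$ is symmetric for all integers $n$.
By Theorem \ref{thm:closed}, so is $\rho(t)\bar e$ for all real $t$. The proof of
Lemma \ref{lem:one}(i) uses these wedges only. It shows that
$R(t):=J_{\rho(t/2)\bar e}J_{\bar e}$ is a strongly continuous group implementing
the rotations, with $R(2\pi)=k$.

A single symmetric wedge $a\in\W$ is enough if the elements of some dense
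subgroup of $G^\uparrow$ are implemented on the net by unitaries commuting with
$k$. These need not depend continuously on the group element. The orbit of $a$
is then a dense set of symmetric wedges, so $\W\subset\Sigma$ by Theorem
\ref{thm:closed}, and Theorem \ref{thm:main} applies.

For even $d$, the hypothesis of Theorem \ref{thm:main} also yields a PCT-operator:
the antiunitary $\Theta_{\bar e_1}\cdots\Theta_{\bar e_{d-1}}$ maps $H(O)$ onto
$H(-O)$.

Finally, a net on the de Sitter space $\{x^2=-1\}\subset\R^d$ defines a net on
$\R^d$ by intersecting regions with it. So case (L) of Theorem \ref{thm:main}
applies. On four-dimensional de Sitter space, three wedges again suffice.

\section*{Conclusion}

Modular P$_1$CT-symmetry propagates from given wedges to their mirror images and
to all limits of these. It forces Lorentz or Poincar\'e covariance precisely when
the given reflections generate a dense subgroup, and the resulting representation
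always connects spin and statistics in the normal way. In $1+3$ dimensions, three
wedges can achieve this, and two cannot.

The necessity statements refer to the present setting, which, like that of
Ref.~\cite{KL}, assumes neither translation covariance nor the spectrum
condition. Whether density can be relaxed for fields with these additional
properties has not been examined here.

\end{document}
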